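\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\T}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bmm}{{\mathbf m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\rule{2mm}{2mm}\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{remark}[Theorem]{Remark}
\newenvironment{Remark}{\begin{remark}\rm}{\rule{2mm}{2mm}\end{remark}}

\title{Superexponential multiplicity for nonlinear Schr\"odinger\\
equations with a critical manifold of the potential}
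\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

We study how fast the number of solutions of
\begin{equation}\tag{NLS}
\left\{\begin{array}{l}
-\e^2\D u+u+V(x)u=u^p,\\
u\in W^{1,2}(\Rn),\quad u>0,
\end{array}\right.
\end{equation}
grows as $\e\to0$. Here $n\ge3$ and $1<p<\frac{n+2}{n-2}$. Our hypotheses on the potential are:
\begin{description}
\item[$(V1)$] $V\in C^2(\Rn)$ and $\|V\|_\infty+\|D^2V\|_\infty<\infty$;
\item[$(V2)$] $\inf(1+V)>0$;
\item[$(V3)$] $V$ has a smooth, closed, connected manifold $M$ of critical points, of dimension $d\ge2$, with $\ker D^2V(x)=T_xM$ for $x\in M$; moreover $D^2V$ is H\"older continuous near $M$.
\end{description}
The condition on the kernel is Bott's nondegeneracy condition.

Solutions with one peak near a critical point of $V$ go back to \cite{FW}; see also \cite{ABC}. A first group of papers estimates their number by the topology of the critical set. Ambrosetti, Malchiodi and Secchi \cite{AMS} proved that a nondegenerate critical manifold carries at least $l(M)$ solutions, where $l(M)\le d+1$ is the cup length plus one. For sets of minima or maxima one can use the category \cite{CL,DLY,AMS}. For minima, the cup length bound holds for Berestycki--Lions nonlinearities \cite{CJT}.

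A second group of papers finds, for each fixed $k$, a solution with $k$ interacting peaks. This has been done at maxima and saddles \cite{KW,DR,BT} and on topologically nontrivial sets of minima \cite{DLY,Jin}. It is impossible at a nondegenerate minimum point \cite{KW}. For the related Neumann problem, $k$ may be as large as $c(\e|\log\e|)^{-n}$ \cite{LNW}, and even $c\e^{-n}$ \cite{AWZ}. These solutions are told apart by their number of peaks, so the resulting lower bounds are at most polynomial in $1/\e$.

We show that the true growth is much faster, and we determine its exponent.
\begin{description}
\item[$(i)$] For every small $\e$, (NLS) has at least
$$\exp\left(c\,\e^{-d}|\log\e|^{-5d}\right)$$
solutions. They satisfy $u\le Ce^{-\nu\dist(x,M)/\e}$, and any two of them differ by a fixed amount in $L^\infty$; see Theorem \ref{th:main}. The topology, codimension and Morse index of $M$ are arbitrary. No symmetry or genericity is assumed.
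\item[$(ii)$] A family of solutions with these two properties has at most $\exp(C\e^{-d})$ elements; see Theorem \ref{th:upper}. Thus the exponent $d$ is optimal.
\end{description}
Unlike the solutions in \cite{AMS}, ours have many peaks, spread over all of $M$. The conditions $d\ge2$ and $D^2V$ H\"older are not needed in \cite{AMS}; we have not been able to remove them.

In the proof, peaks are lined up in strings along the edges of a fine triangulation of $M$. Strings of peaks meeting at balanced junctions were used to construct entire solutions in \cite{Mal,AMPW}, and the idea of replacing a vertex by a small network comes from \cite{AMPW}. A reduction uniform in the number of peaks, followed by a maximization, appears in \cite{LNW,AWZ}.

The new point is that the network is not prescribed. We maximize at the same time over the positions of its vertices and over discrete data, such as the triangulation and the number of peaks on each edge. Any function of the discrete data can be added to the energy without affecting the equation. We choose this function so that local comparisons keep the maximum away from all the constraints. The numbers of peaks can then be made to store an arbitrary long message, and different messages give different solutions.

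Sections \ref{sec:prel} and \ref{sec:fdr} reduce (NLS) to a system of particles. Sections \ref{sec:jun} and \ref{sec:tri} contain the geometric tools. Section \ref{sec:second} reduces the problem to the vertices of the triangulation, and the theorems are proved in Section \ref{sec:main}.

\medskip
\noindent{\bf Notation}
\begin{itemize}
\item $c,C,\gamma$ are positive constants which may change from line to line. All estimates are for small $\e$ and are uniform in the number and position of the peaks.
\item $O^*(a)$ means $O(a|\log\e|^C)$, and $o(1)$ refers to $\e\to0$.
\item Families of vectors carry the maximum norm, and matrices the corresponding operator norm.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

After multiplying $u$ and $\e$ by constants we may suppose that $V=0$ on $M$. Put $V_\e(z)=V(\e z)$ and $M_\e=M/\e$. We look for nonzero solutions of
\begin{equation}\tag{$P_\e$}
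-\D u+u+V_\e u=u_+^p,
\end{equation}
which are positive by the maximum principle. They are the critical points of
$$f_\e(u)=\frac12\int\left(|\n u|^2+u^2+V_\e u^2\right)-\frac1{p+1}\int u_+^{p+1}.$$
Note that $|V_\e(z)|\le C\e^2\dist(z,M_\e)^2$.

Let $U$ be the positive radial solution of $-\D U+U=U^p$ in $W^{1,2}(\Rn)$, and let $c_0$ be its energy. We use the following classical facts \cite{GNN,Kw}. The function $U$ is decreasing, and $U$, $-U'$, $U''$ are all asymptotic to $c\,r^{-(n-1)/2}e^{-r}$. The kernel of $-\D+1-pU^{p-1}$ in $W^{1,2}$ is spanned by the partial derivatives of $U$.

The interaction of two peaks and the force between them are
$$\Psi(r)=\int U^p(z)U(z-r\be_1)\,dz,\qquad t(r)=-\Psi'(r).$$
By dominated convergence, $\Psi/U$, $-\Psi'/U$ and $\Psi''/U$ have the same positive limit at infinity. Moving one derivative onto $U^p$ gives $\Psi'''=O(\Psi)$. Define the large number $\ell$ by $t(\ell)=\e^2$. Then
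\begin{equation}\label{eq:ell}
\ell\sim2|\log\e|,\qquad e^{-\ell}=O^*(\e^2),\qquad
\e^{-2}t(\ell+s)\to e^{-s}\ \text{ in }C^1_{loc}(\R).
\end{equation}

The potential energy of one peak is $P(y)=\frac12\int V_\e(y+z)U^2(z)\,dz$. Suppose $\dist(y,M_\e)<1$ and let $\bar y$ be the nearest point of $M_\e$. Taylor's formula and $(V3)$ give, with constants $c_1,c_2>0$,
\begin{equation}\label{eq:P}
\begin{gathered}
|P(y)-c_1\e^2\D V(\e\bar y)|+|\n P(y)|\le C\e^2(|y-\bar y|+\e^\gamma),\\
D^2P(y)=c_2\e^2D^2V(\e\bar y)+O(\e^{2+\gamma}).
\end{gathered}
\end{equation}

A {\sl configuration} is a finite set $\xi=\{\xi_1,\dots,\xi_k\}\subset\Rn$ with
$$\dist(\xi_i,M_\e)<1,\qquad|\xi_i-\xi_j|>\ell-\log\ell\quad(i\ne j).$$
Put $U_i=U(\cdot-\xi_i)$, $W=\sum U_i$ and $w_i=W-U_i$. Counting the points of $\xi$ in spherical shells we find, with $s=|z-\xi_i|$,
\begin{equation}\label{eq:W}
W(z)\le Ce^{-\dist(z,\xi)/2},\qquad w_i(z)=O^*(\min\{1,e^{s-\ell}\}).
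\end{equation}
In the {\sl cell} of $\xi_i$, where $s=\dist(z,\xi)$, we also have $w_i=O^*((1+s)^ne^{-\max\{s,\ell-s\}})$. Since $p>1$, in this cell
\begin{equation}\label{eq:cell}
U_i^{p-1}w_i+w_i^p=O(\e^{1+\gamma}),\qquad
U_i^{p-1}w_i^2+U_iw_i^p+w_i^{p+1}=O(\e^{2+\gamma}).
\end{equation}

Let $Z=\chi_0\n U$, where $\chi_0\ge0$ is a nonzero smooth radial function supported in the unit ball, and put $Z_i=Z(\cdot-\xi_i)$. Fix $0<\nu<\min\{\frac12,\,p-1,\,\inf(1+V)^{1/2}\}$.

\begin{Lemma}\label{lem:lin}
Suppose that $\|Q-pW^{p-1}\|_\infty$ is small enough. For $g\in L^\infty$ and $r_i\in\Rn$, the problem
$$(-\D+1+V_\e-Q)\psi=g+\sum\mu_i\cdot Z_i,\qquad\int\psi Z_i=r_i,$$
has a unique solution with $\psi\in L^\infty$ and $\mu_i\in\Rn$. If $\omega=1$, or $\omega=e^{-\nu\dist(\cdot,S)}$ for some set $S$, then
$$\sup\frac{|\psi|+|\n\psi|}{\omega}+\max_i\frac{|\mu_i|}{\omega(\xi_i)}
\le C\left(\sup\frac{|g|}\omega+\max_i\frac{|r_i|}{\omega(\xi_i)}\right).$$
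\end{Lemma}
\begin{pf}
By perturbation we may take $Q=pW^{p-1}$. By the Fredholm alternative it suffices to prove the estimate. Replacing $\omega$ by $\max\{\omega,s\}$ and letting $s\to0$ at the end, we may assume $\inf\omega>0$. Testing with $Z_i$ controls $\mu_i$, and interior estimates control $\n\psi$, in terms of $\psi$ and $g$.

If the estimate fails, there is therefore a sequence $\e\to0$ with $\sup|\psi|/\omega=1$ and right hand side tending to $0$. Choose $z_\e$ with $|\psi(z_\e)|\ge\omega(z_\e)/2$. A subsequence of $\psi(z_\e+\cdot)/\omega(z_\e)$ converges locally to some $\psi_\infty\neq0$ with $|\psi_\infty|\le e^{\nu|z|}$.

If $\dist(z_\e,\xi)\to\infty$, then $\D\psi_\infty=a\psi_\infty$ for a constant $a>\nu^2$. The growth of spherical means forces $\psi_\infty=0$. Otherwise, after a translation,
$$(-\D+1)\psi_\infty=pU^{p-1}\psi_\infty+\mu\cdot Z,\qquad\int\psi_\infty Z=0.$$
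The right hand side decays exponentially, so $\psi_\infty\in W^{1,2}$. Testing with $\n U$ gives $\mu=0$, and the nondegeneracy of $U$ gives $\psi_\infty=0$. Both cases are contradictory.
\end{pf}

\section{The finite dimensional reduction}\label{sec:fdr}

A dot denotes the derivative with respect to $\xi$ in a direction $\dot\xi$ with $\max|\dot\xi_i|\le1$.

\subsection{The auxiliary equation}

\begin{Lemma}\label{lem:u}
For each configuration there are $u_\xi=W+\phi$ and $\mu_i\in\Rn$, of class $C^1$ in $\xi$, such that
\begin{equation}\label{eq:aux}
-\D u_\xi+u_\xi+V_\e u_\xi-(u_\xi)_+^p=\sum\mu_i\cdot Z_i,\qquad\int u_\xi Z_i=0,
\end{equation}
and $\|\phi\|_{C^1}+\|\dot\phi\|_{C^1}=O(\e^{1+\gamma})$. If $S$ is the symmetric difference of two configurations $\xi,\xi'$, then
\begin{equation}\label{eq:decay}
|u_\xi-u_{\xi'}|+|\n(u_\xi-u_{\xi'})|\le Ce^{-\nu\dist(\cdot,S)}.
\end{equation}
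This includes the case $\xi'=\emptyset$, $u_{\xi'}=0$.
\end{Lemma}
\begin{pf}
The error made by $W$ in $(P_\e)$ is $E=V_\e W+\sum U_i^p-W^p$. By (\ref{eq:W}) and (\ref{eq:cell}), both $E$ and $\int WZ_i$ are $O(\e^{1+\gamma})$. Lemma \ref{lem:lin} and the contraction principle give $\phi$ and $\mu$ of this size. They are $C^1$ in $\xi$ by the implicit function theorem. Writing $u=u_\xi$, we have
$$(-\D+1+V_\e-pu_+^{p-1})\dot\phi=-V_\e\dot W+p\sum_j(u_+^{p-1}-U_j^{p-1})\dot U_j+\sum(\mu_i\cdot\dot Z_i+\dot\mu_i\cdot Z_i),$$
and $\int\dot\phi Z_i=O(\e^{1+\gamma})$. In the cell of $\xi_i$ the sum over $j$ is bounded by
$$C\left(U_i^{p-1}(w_i+|\phi|)+(w_i+|\phi|)^p\right)=O(\e^{1+\gamma});$$
for $j=i$, distinguish whether or not $|u-U_i|\le U_i/2$. Lemma \ref{lem:lin} now gives the bound on $\dot\phi$. With $S=\xi$ it also shows that $\dot\phi$ and $\n\dot\phi$ decay exponentially.

Finally, subtract the equations for $\xi$ and $\xi'$, and write $(W+\phi')_+^p-(W+\phi)_+^p=Q(\phi'-\phi)$. The remaining terms come from $W'-W$ and from the multipliers at points of $S$. Hence $\phi'-\phi$ solves the problem of Lemma \ref{lem:lin} with data bounded by $Ce^{-\nu\dist(\cdot,S)}$, and (\ref{eq:decay}) follows.
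\end{pf}

\subsection{The reduced functional}

Put $\Phi(\xi)=f_\e(u_\xi)$, write $\partial_i$ for the gradient in $\xi_i$, and define $\rho$ by
\begin{equation}\label{eq:Phi}
\Phi(\xi)=kc_0+\sum_iP(\xi_i)-\sum_{i<j}\Psi(|\xi_i-\xi_j|)+\rho(\xi).
\end{equation}

\begin{Lemma}\label{lem:Phi}
The function $\Phi$ is $C^2$, and $u_\xi$ solves $(P_\e)$ whenever $\n\Phi(\xi)=0$. Moreover:
\begin{description}
\item[$(a)$] $\n\rho$ and $D^2\rho$ are $O(\e^{2+\gamma})$;
\item[$(b)$] adding or removing one point changes $\rho$ by $O(\e^{2+\gamma})$;
\item[$(c)$] if two configurations coincide within distance $\ell^2$ of $\xi_i$, their values of $\partial_i\Phi$ differ by $O(e^{-c\ell^2})$.
\end{description}
\end{Lemma}
\begin{pf}
Differentiating the constraints in (\ref{eq:aux}) gives $\partial_i\Phi=-\int(\mu_i\cdot Z_i)\n u$. The matrix $\int Z_i\otimes\n u$ is close to a positive multiple of the identity. Hence $\n\Phi=0$ implies $\mu=0$.

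Let $\chi_i$ be a radial cut-off centred at $\xi_i$, equal to $1$ for $|z-\xi_i|\le\ell/2-1$ and to $0$ for $|z-\xi_i|\ge\ell/2$. Multiplying (\ref{eq:aux}) by $\chi_i\n u$ we obtain
\begin{equation}\label{eq:force}
\partial_i\Phi=\int\Theta(u)\n\chi_i-\int\chi_iV_\e u\n u,
\end{equation}
where
$$\Theta(u)=\left(\frac{|\n u|^2+u^2}2-\frac{u_+^{p+1}}{p+1}\right){\rm Id}-\n u\otimes\n u.$$
So $\Phi$ is $C^2$, and $(c)$ follows from (\ref{eq:decay}).

On the support of $\chi_i$ we have $V_\e=O^*(\e^2)$, and $u-U_i=O^*(\e)$ in $C^1$. The last term of (\ref{eq:force}), with its sign, is thus $\n P(\xi_i)+O^*(\e^3)$. On the support of $\n\chi_i$, the function $W$ and its first two derivatives are $O^*(\e)$. With an error $O(\e^{2+\gamma})$ we may therefore replace $\Theta(u)$ by the quadratic part of $\Theta(W)$. After an integration by parts the first term becomes
$$-\int\chi_i(-\D W+W)\n W=-\sum_{j,m}\int\chi_iU_j^p\n U_m.$$
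The term $j=m=i$ vanishes by symmetry. By (\ref{eq:W}), the terms with $j\ne i$ add up to $O^*(\e^{p+1})$, and in the others $\chi_i$ can be replaced by $1$ at the same cost. What remains is $-\sum_{m\ne i}\partial_i\Psi(|\xi_i-\xi_m|)$. This proves the bound on $\n\rho$. The same estimates hold after differentiation, because $\dot U_j$, $\dot\chi_i$ and $\dot\phi$ obey the bounds used for $U_j$, $\chi_i$ and $\phi$. This proves $(a)$.

Expanding $f_\e(W+\phi)$ we find $\rho=\int\varrho$, where
\begin{multline*}
\varrho=\sum_{i\ne j}\Big(U_i^pU_j+\frac12V_\e U_iU_j\Big)+\frac{\sum U_i^{p+1}-W^{p+1}}{p+1}+E\phi\\
+\frac{|\n\phi|^2+(1+V_\e)\phi^2}2-\frac{u_+^{p+1}-W^{p+1}-(p+1)W^p\phi}{p+1}.
\end{multline*}
In the cell of $\xi_i$ the two terms $\pm U_i^pw_i$ cancel, and (\ref{eq:cell}) gives $\varrho=O(\e^{2+\gamma})$. If a point $y$ is added, $\varrho$ changes by at most $Ce^{-\nu|z-y|}$, by (\ref{eq:decay}). Using the first bound for $|z-y|\le\ell^2$ and the second elsewhere, we get $(b)$.
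\end{pf}

\section{Junctions}\label{sec:jun}

If two strings of equally spaced peaks meet at an angle of at most $60^\circ$, the peaks next to the common end interact at least as strongly as consecutive ones. Such angles cannot be avoided in a triangulation. We shall therefore split each edge into parallel strings, and replace each vertex by a small network with larger angles.

A {\sl net} is a finite connected graph embedded in $\R^d$, whose edges are segments or rays, with at least one ray. Each edge has a positive tension. Each vertex has three edges, making angles larger than $60^\circ$, and the three outgoing unit vectors, weighted by the tensions, add up to zero. In particular any two of them are linearly independent.

Regard a net as lying in $\R^m$, $m\ge d$, with one vertex $a_0$ fixed at the origin. For positions $y_a$ of the vertices and tensions $\tau_{aa'}$ of the segments, put
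$$G(y,\tau)=\left(\Big(\sum_{a'}\tau_{aa'}\frac{y_{a'}-y_a}{|y_{a'}-y_a|}\Big)_{a\ne a_0},\ \big(|y_{a'}-y_a|\big)_{aa'}\right).$$

\begin{Lemma}\label{lem:stab}
The differential of $G$ at a net is invertible.
\end{Lemma}
\begin{pf}
Let $(\dot y,\dot\tau)$ be in the kernel, and let $\be_{aa'}$ and $l_{aa'}$ be the direction and length of a segment. Then $\dot y_{a'}-\dot y_a\perp\be_{aa'}$, and
$$\sum_{a'}\Big(\dot\tau_{aa'}\be_{aa'}+\frac{\tau_{aa'}}{l_{aa'}}(\dot y_{a'}-\dot y_a)\Big)=0$$
for $a\ne a_0$. By summation this holds for $a_0$ too. Multiplying by $\dot y_a$ and summing gives $\sum\tau_{aa'}l_{aa'}^{-1}|\dot y_{a'}-\dot y_a|^2=0$, so $\dot y=0$. A vertex carrying a ray has at most two segments, and they are independent, so $\dot\tau=0$ on them. The same argument propagates through the graph.
\end{pf}

Consequently, if the forces exerted by the rays are changed slightly and still add up to zero, the net deforms continuously into a net with the new forces.

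A {\sl star} is a family $F=(F_e)$ of at least three nonzero vectors of $\R^d$, with different directions and zero sum. Given positive integers $q_e$, a {\sl junction} for $(F,q)$ is a net whose rays are grouped into {\sl bundles} as follows. The bundle $e$ consists of $q_e$ rays of direction $F_e$ and tension $|F_e|/q_e$. Their origins $y_1,\dots,y_{q_e}$ are numbered so that the projections of $y_{j+1}-y_j$ on $F_e^\perp$ are nonzero and make angles less than $10^\circ$ with some unit vector $\bn_e\perp F_e$. Reversing the numbering replaces $\bn_e$ by $-\bn_e$.

\begin{Remark}\label{rem:ribbon}
Suppose that two bundles with the same number of rays face each other at a large distance, and that $\bn\cdot\bn'\ge-1/10$. Join $y_j$ to $y_j'$ for each $j$. On every cross section, the component along $\bn+\bn'$ increases with $j$ by a definite amount. So the joining segments stay a definite distance apart. This persists under small changes of the directions and origins of the rays.
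\end{Remark}

\begin{Lemma}\label{lem:jun}
Let $\mathcal F$ be a compact family of stars and let $h>0$ be small enough. Then a junction for $(F,q)$ exists whenever $F\in\mathcal F$ and $\big|q_e-|F_e|/h\big|\le2$ for all $e$. For fixed $h$, these junctions can be taken from a compact family.
\end{Lemma}
\begin{pf}
The last assertion follows from the first, by Lemma \ref{lem:stab} and a finite covering.

\medskip\noindent{\sl Step 1. Three vectors.} In their plane take the triangle $\Sigma$ with outer normals $F_e/|F_e|$ and side lengths $|F_e|/h$. Divide side $e$ into $q_e$ equal parts, whose length tends to $1$ as $h\to0$. We triangulate $\Sigma$ by a variant of Chew's method \cite{Chew}. Starting from the corners and division points, keep adding points of $\Sigma$ at distance at least $0.9$ from all earlier ones, as long as possible. No new point lies on $\partial\Sigma$. At the end, every point of $\Sigma$ is at distance less than $0.9$ from a chosen one.

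Lift the chosen points to heights which are a small generic perturbation of $|z|^2$. The lower convex hull is the graph of a convex piecewise affine function $\varphi$. Its pieces are triangles whose open circumdiscs contain no chosen point.

We claim that all their angles are less than $120^\circ$. Suppose that a triangle has an angle of at least $120^\circ$ at $z$, and first assume that both sides at $z$ have length at least $0.9$. Then its circumradius is at least $0.9$, so its circumcentre lies outside $\Sigma$. A segment from the interior of the triangle to the circumcentre leaves $\Sigma$ between two consecutive division points, which are not in the open disc. Hence the triangle lies in a cap, smaller than a half disc, whose chord has length at most $1.1$. But its longest side is at least $0.9\sqrt3$, a contradiction.

So some side $zz'$ is shorter than $0.9$. Then $z$ and $z'$ are the $i$-th and $j$-th division points on two sides of $\Sigma$, counted from their common corner, of angle $\vartheta$. By compactness $i,j$ are bounded. For small $h$ this forces $i=j\ge1$ and $\vartheta<54^\circ$. The chord $zz'$ cuts $\Sigma$ into two convex pieces, whose angles at $z$ are close to $90^\circ\pm\vartheta/2$ and hence less than $118^\circ$. Our triangle lies in one of them. This proves the claim.

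Now pass to Maxwell's reciprocal figure, that is, the set where the Legendre transform of $\varphi$ is not differentiable. It is an embedded connected graph. Its vertices are the values of $\n\varphi$. It has a segment perpendicular to each interior side of the triangulation, and a ray along the outer normal of each boundary side. Give each edge the tension $h$ times the length of the corresponding side. The vertices are balanced, and their angles are the supplements of the angles of the triangles. This is the required junction.

\medskip\noindent{\sl Step 2. Induction.} Suppose there are at least four vectors, and let $F_1,F_2$ make the smallest angle. No other $F_e$ lies in the closed sector which they span. This property is open, so after splitting $\mathcal F$ into finitely many compact parts we may assume it for the whole family. Put $F_0=F_1+F_2$, $\be=F_0/|F_0|$ and $q_0=\lceil|F_0|/h\rceil$. By induction the stars $(F_0,F_3,\dots)$ and $(F_1,F_2,-F_0)$ have junctions $\cJ'$ and $\cJ''$. Number their bundles $\pm F_0$ so that $\bn'\cdot\bn''\ge0$.

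Replace the forces on the $j$-th rays of these bundles by $\pm|F_0|q_0^{-1}(\be+\zeta_j)$, where the $\zeta_j\perp\be$ are small and $\sum\zeta_j=0$. Both nets deform continuously. Let $g_j(\zeta)=y_j''-y_j'$ be the difference of the origins of the two rays. Translate $\cJ''$ by $D\be+s$, with $D$ large and $s\perp\be$. The two $j$-th rays lie on one line exactly when
$$\zeta_j=\frac{s+g_j^\perp(\zeta)}{D+g_j(\zeta)\cdot\be},$$
where $g_j^\perp$ is the component orthogonal to $\be$. Choose $s=s(\zeta)$ so that the right hand sides add up to zero. They are then $O(1/D)$, and Brouwer's theorem gives a solution. Replace each pair of rays by the segment joining their origins.

The new segments are disjoint by Remark \ref{rem:ribbon}. Each of $\cJ'$, $\cJ''$ is only slightly deformed, so it remains embedded. The rest of $\cJ''$ is within a bounded distance of the sector translated by $D\be$. The rest of $\cJ'$ is within a bounded distance of the rays $\R_+F_e$, $e\ge3$. For large $D$ these parts do not meet, and we have a junction for $(F,q)$.
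\end{pf}

\section{Triangulations of $M$}\label{sec:tri}

Put
$$L=\ell^4,\qquad M'=M_\e/L.$$
On a ball of $M'$ of any fixed radius, the orthogonal projection onto a tangent plane changes distances by $O^*(\e)$. All distances are those of $\Rn$.

\subsection{Meshes}

Let $S$ be a set of $j$ points, $2\le j\le d+2$. For $3\le j\le d+1$ let $\Lambda_j(S)$ be the squared $(j-1)$-dimensional volume of the simplex $S$. Let $\Lambda_{d+2}(S)$ be the determinant of the matrix of squared distances. All these are polynomials in the distances. For points of $\R^d$, $\Lambda_{d+2}$ is a nonzero constant times the square of the following product: the volume of the simplex of the first $d+1$ points, times the power of the last point with respect to its circumsphere. With $D_j=60+4(d+2-j)$ and constants $\eta_j>0$, define the {\sl penalties}
$$\beta(S)=\begin{cases}(3-\diam S)_+,&j=2,\\
\min\{(3-|\Lambda_j(S)|/\eta_j)_+,\ (D_j-\diam S)_+\},&j\ge3.\end{cases}$$
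A finite set $X=\{X_v\}\subset M'$ is {\sl generic} if $\beta(S)\le2$ for all such $S\subset X$. Its points are then at least $1$ apart, and $|\Lambda_j(S)|\ge\eta_j$ whenever $\diam S\le D_j-3$.

\begin{Lemma}\label{lem:insert}
The $\eta_j$ can be chosen, independently of $\e$, so that the following holds. If $X$ is generic and some point of $M'$ is at distance at least $4$ from $X$, then one can add to $X$ a point $z\in M'$ such that $\beta(S)=0$ for every $S$ containing $z$.
\end{Lemma}
\begin{pf}
Take $z$ in the unit ball around the given point, so that pairs cause no penalty. There are at most $C(d)$ sets $S_0\subset X$ for which $S=S_0\cup\{z\}$ can have $j\ge3$ points and diameter less than $D_j$. Each is a pair at distance at least $1$, or satisfies $\Lambda_{j-1}(S_0)\ge\eta_{j-1}$. In tangent coordinates, $z\mapsto\Lambda_j(S)$ is therefore within $o(1)$ of a compact family of nonzero polynomials, which depends only on $d$ and the preceding constants $\eta$. Choose $\eta_3,\eta_4,\dots$ successively so small that the sets $\{|\Lambda_j(S)|<3\eta_j\}$ together fill less than half of the ball.
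\end{pf}

A {\sl mesh} is a generic set $X$ such that every point of $M'$ is within distance $10$ of $X$. Repeated use of Lemma \ref{lem:insert} shows that meshes exist.

The complex $\T(X)$ is generated by the $d$-simplices with vertices in $X$ whose circumscribed ball, centred in their affine hull, has radius at most $11$ and has no point of $X$ in its interior. These radii are in fact at most $10+o(1)$. By genericity the simplices are uniformly nondegenerate, and the other points of $X$ stay a definite distance from their circumspheres. So the definition is stable under small perturbations. It follows that $\T(X)$ is locally constant in $X$, and that each local projection carries it to the Euclidean Delaunay triangulation of the projected points. Adding or removing a point changes $\T(X)$ only in a ball of bounded radius.

In a Euclidean Delaunay triangulation of this kind, let $A_e$ be the area of the Voronoi facet dual to the edge $e$. By compactness $c\le A_e\le C$. The divergence theorem on the Voronoi cell of $v$ gives
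\begin{equation}\label{eq:star}
\sum_wA_{vw}\be_{vw}=0,
\end{equation}
where $\be_{vw}$ is the direction of the edge from $v$ to $w$. Thus $(A_{vw}\be_{vw})_w$ is a star.

\subsection{A primitive for the tensions}

We need to write the $A_e$ as the partial derivatives of a function of the edge lengths. We use an action of Regge type \cite{Regge}, together with the circumcentre map of \cite{EGMN}.

On a Euclidean simplex, consider the map which is affine on the barycentric subdivision and sends the barycentre of each face to its circumcentre. For a face $f$ and a vertex $v$ of $f$, let $D_v^f$ be the image of the barycentric cell of $v$ in $f$. We regard it as a chain, so that volumes and integrals are signed. The map is homotopic to the identity through maps sending each face into its affine hull. Hence $\sum_vD_v^f=f$ as domains of integration. For a face $g$ of dimension $d-2$ put
$$I_g=\frac12\sum_{v\in g}\int_{D_v^g}|x-X_v|^2.$$
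This is a smooth function of the edge lengths of $g$; it vanishes if $d=2$.

Let $b=(b_e)$ be numbers close to the edge lengths of $\T(X)$. They determine a Euclidean shape for each $d$-simplex $\sigma$, with dihedral angles $\vartheta_g^\sigma(b)$. Define
$$R(b)=\sum_\sigma\vol_\sigma(b)+\sum_gI_g(b)\Big(\sum_{\sigma\supset g}\vartheta_g^\sigma(b)-2\pi\Big).$$

\begin{Lemma}\label{lem:regge}
At the edge lengths of a Euclidean Delaunay triangulation, $\partial R/\partial b_e=A_e$.
\end{Lemma}
\begin{pf}
Deform one simplex $\sigma$ by an affine velocity field $\zeta$. Let $\bn_f$ be the outer normals of its facets, and $\bmm_{g,f}$ the outer normal of $f$ along $g$. The boundary of $D_v^\sigma$ consists of the $D_v^f$ and of pieces, of signed area $A^\sigma_{vw}$, in the bisectors of the edges $vw$. Hence $\sum_f|D_v^f|\bn_f=-\sum_wA^\sigma_{vw}\be_{vw}$, and so
$$\sum_eA_e^\sigma\dot b_e=\sum_{f,v}\int_{D_v^f}\zeta(X_v)\cdot\bn_f,\qquad
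(\vol_\sigma)\dot{}=\sum_{f,v}\int_{D_v^f}\zeta(x)\cdot\bn_f.$$
The divergence theorem in $f$ gives $\sum_v\int_{D_v^f}(x-X_v)=\sum_{g\subset f}I_g\bmm_{g,f}$, since the terms on the bisectors cancel. Also $\dot\vartheta_g^\sigma=-\sum_{f\supset g}\bn_f\cdot(D\zeta)\bmm_{g,f}$. Therefore
$$\sum_eA_e^\sigma\dot b_e=(\vol_\sigma)\dot{}+\sum_gI_g\dot\vartheta_g^\sigma.$$
The angles around each $g$ add up to $2\pi$, so $\partial R/\partial b_e=\sum_\sigma A_e^\sigma$. This is the signed area of the image of the barycentric cell dual to $e$. The circumcentre of each face containing $e$ lies in the affine hull of the dual Voronoi face. By the same homotopy argument as above, this image is the Voronoi facet of $e$.
\end{pf}

For a mesh, define $A_e(X)$ as $\partial R/\partial b_e$ at the true edge lengths. It differs by $o(1)$ from the facet area in a local projection.

Suppose that two meshes differ by one point, and that $b,b'$ are within $o(1)$ of their edge lengths and agree outside a bounded ball. Then
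\begin{equation}\label{eq:flat}
R(b')-R(b)=o(1).
\end{equation}
Indeed, only boundedly many terms change. In a projection, the old and the new simplices fill the same region and the angles around each $g$ add up to $2\pi$.

Finally, we express distances between nearby vertices through $b$. A {\sl gallery} is a sequence of $d$-simplices in which consecutive ones share a facet. Fix $m_0$ such that any two vertices at distance at most $100+4d$ are joined by a gallery of at most $m_0$ simplices. Lay out such a gallery in $\R^d$, using the lengths $b$. Let $d_{vw}(b)$ be the least distance between $v$ and $w$ obtained in this way, or $+\infty$ if there is no such gallery. When finite, $d_{vw}$ is a uniformly Lipschitz function of boundedly many nearby $b_e$. If $b$ is within $o(1)$ of the true lengths, then
\begin{equation}\label{eq:unfold}
d_{vw}(b)=|X_v-X_w|+o(1).
\end{equation}

\section{Reduction to the vertices of a mesh}\label{sec:second}

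\subsection{Labels and states}

The {\sl pattern} of a vertex or an edge of $\T(X)$ is the local projection of the simplices which meet it. Up to congruence, all patterns lie in a compact family of nondegenerate pieces of Delaunay triangulations, independent of $\e$. The stars (\ref{eq:star}) thus lie in a compact family. We fix $h$ for this family by Lemma \ref{lem:jun}.

Let $\delta>0$ be a small constant. A {\sl label} $\lambda$ consists of:
\begin{itemize}
\item an abstract complex $\T$, with vertices named from a fixed set of $\lceil\e^{-d}\rceil$ symbols;
\item a {\sl table} of numbers $\bar d_{vw}\in\delta\mathbb Z\cap[0,100]$, for the pairs of vertices joined by at most three edges;
\item a positive integer $N_e\le30\ell^3$ for each edge.
\end{itemize}
There are finitely many labels. We put $b_e=N_e/\ell^3$. A mesh $X$ {\sl fits} $\lambda$ if $\T(X)=\T$ and all the {\sl table penalties}
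$$\bar\beta_{vw}=\left(\delta^{-1}\big||X_v-X_w|-\bar d_{vw}\big|-1\right)_+$$
are at most $2$.

For labels which are fitted by some mesh we make the following choices. Each is made by a fixed rule, depending only on $\T$ and the table near the vertex or edge concerned.
\begin{itemize}
\item For each vertex and each edge, choose a {\sl model} pattern in the compact family, with distances within $4\delta$ of the table. By compactness, the true pattern of any fitting mesh is as close as we wish to a congruent copy of the model, if $\delta$ and $\e$ are small.
\item Put $q_e=\lceil A_e/h\rceil$, with $A_e$ computed in the model of $e$.
\item For each $v$, choose a junction $\cJ_v$ for these $q_e$ and the star of the model of $v$, and a vertex $a_0$ of it. Lemma \ref{lem:jun} applies if $\delta$ is small.
\item For each edge $e=vw$, carry $\cJ_v$ and $\cJ_w$ to the model of $e$ by such approximate congruences. Number their bundles along $e$ so that $\bn\cdot\bn'\ge0$.
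\end{itemize}

If $e=vw$ is replaced by $q_e$ strings, each divided into $N_e$ parts, their total tension in units of $\e^2$ is
$$\theta_e=q_e\,\e^{-2}\,t\big(L|X_v-X_w|/N_e\big).$$
A {\sl state} is a pair $(\lambda,X)$ such that $X$ fits $\lambda$ and
\begin{equation}\label{eq:state}
|\theta_e-A_e(X)|\le\delta\quad\text{for all }e.
\end{equation}
For each label the corresponding $X$ form a compact set. By (\ref{eq:ell}), in a state
\begin{equation}\label{eq:b}
L|X_v-X_w|/N_e=\ell+O(1),\qquad b_e=|X_v-X_w|+O(1/\ell).
\end{equation}
Changing $N_e$ by one changes $\theta_e$ by $O(\ell^{-2})$.

\subsection{The network of strings}

\begin{Lemma}\label{lem:net}
If $\delta$ is small enough, each state determines a configuration $\xi^0$, of class $C^1$ in $X$. It has distinguished pairs of points, called bonds, and contains the points $LX_v$, called anchors. Moreover:
\begin{description}
\item[$(a)$] bonds have length $\ell+O(1)$, and all other pairs are at least $(1+c)\ell$ apart;
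\item[$(b)$] all points are within $O^*(\e)$ of $M_\e$;
\item[$(c)$] with the anchors fixed, $\xi^0$ is a critical point of $H=-\sum_{\rm bonds}\Psi(|\xi_i-\xi_j|)$, and the inverse of the Hessian is $O^*(\e^{-2})$.
\end{description}
\end{Lemma}
\begin{pf}
Carry $\cJ_v$ to $T_{X_v}M'$ by a congruence which nearly matches the model with the true pattern, and put $a_0$ at the origin. The unknowns $Y_v=(y,\tau)$ are positions in $\Rn$ and tensions close to those of this junction, with $y_{a_0}=0$.

Place a point at $LX_v+\ell^2y_a$ for each vertex $a$. Replace each segment of $\cJ_v$, of length $l$, by a straight {\sl short string} of $\lfloor\ell l\rfloor$ equal bonds. Replace each matched pair of rays along $e$ by a straight {\sl long string} of $N_e$ equal bonds joining their origins. Interior points of strings are in equilibrium. The remaining equations are
\begin{equation}\label{eq:G}
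G(Y_v)=\Big(-f_v,\ \big(\lfloor\ell l_{aa'}\rfloor\,\ell^{-2}\,t^{-1}(\e^2\tau_{aa'})\big)_{aa'}\Big),
\end{equation}
where $\e^2f_v$ lists the forces of the long strings on the vertices $a\ne a_0$.

By (\ref{eq:ell}), the last entries of (\ref{eq:G}) tend to the constants $l_{aa'}$ in $C^1$. By Lemma \ref{lem:stab}, (\ref{eq:G}) is locally equivalent to $Y_v=\Gamma_v(f_v)$, with $\Gamma_v$ bounded in $C^1$ on a ball of fixed radius. By (\ref{eq:state}), $f_v$ is as close as we wish to the forces of the rays of $\cJ_v$, if $\delta$ and $\e$ are small. It depends only on the unknowns at $v$ and its neighbours, with derivative $O(\ell^2/N_e)=O(1/\ell)$. Hence
\begin{equation}\label{eq:contr}
Y\mapsto\big(\Gamma_v(f_v(Y))\big)_v\quad\text{is a contraction with constant }O(1/\ell).
\end{equation}
Its fixed point is unique in a neighbourhood of fixed size. So it does not depend on the congruences chosen, and it is $C^1$ in $X$.

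For small $\delta$ each junction is only slightly deformed, so the angles at its vertices exceed $60^\circ+c$. Strings without a common end are at least $c\ell^2$ apart. Within one bundle this is Remark \ref{rem:ribbon}. For other strings at the same junction it follows from embeddedness, since different bundles have different directions. In the remaining cases it follows from the uniform nondegeneracy of the simplices. This proves $(a)$.

Let $s$ be the largest component of any $y_a$ normal to its space $T_{X_v}M'$. The normal components of $f_v$ are $O^*(\e)+O(s/\ell^2)$. By uniqueness, $\Gamma_v$ maps tangent forces to tangent positions. Hence $s=O^*(\e)$, which gives $(b)$.

To invert the Hessian, first solve the linear problem on each string with its ends fixed. This is a second difference equation with $O(\ell^3)$ nodes. Its constant matrix coefficient has the eigenvalues $t'(r)$ and $t(r)/r$, where $r$ is the bond length. So the inverse is $O^*(\e^{-2})$. The remaining displacement is affine on each string. It solves the linearization of (\ref{eq:G}) with additional forces at the vertices, which is controlled by (\ref{eq:contr}). This proves $(c)$.
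\end{pf}

From now on $\delta$ is fixed. Let $\mathcal Z$ be the space of displacements $\zeta=(\zeta_i)$ of $\xi^0$ which are normal to $M_\e$ at the anchors, and let $\pi$ be the orthogonal projection onto $\mathcal Z$. Define
$$\cL=\pi\left(D^2H(\xi^0)+c_2\e^2\,{\rm diag}\,D^2V(\e\bar\xi_i^0)\right)\quad\text{on }\mathcal Z.$$

\begin{Lemma}\label{lem:corr}
One has $\|\cL^{-1}\|\le\e^{-2}\ell^{C_1}$ for some $C_1$. There is a configuration $\xi^*\in\xi^0+\mathcal Z$, of class $C^1$ in $X$, with $\xi^*-\xi^0=O(\e^\gamma)$ and $\pi\n\Phi(\xi^*)=0$.
\end{Lemma}
\begin{pf}
Split each $\zeta_i$ into its tangent and normal parts at $\bar\xi_i^0$. A bond of length $r$ and direction $\be$ contributes
$$\Big(t'(r)\,\be\otimes\be+\frac{t(r)}r({\rm Id}-\be\otimes\be)\Big)(\zeta_i-\zeta_j)$$
to $(D^2H\,\zeta)_i$. By Lemma \ref{lem:net}$(b)$, $\be$ is tangent up to $O^*(\e)$. The tangent spaces at the two ends also agree up to $O^*(\e)$. Hence the mixed blocks of $D^2H$ are $O^*(\e^3)$, and its normal block is $O(\e^2/\ell)$.

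By $(V3)$, $D^2V$ vanishes on tangent vectors and is invertible on normal ones. It therefore dominates the normal block, whatever its signature. This gives
$$|\zeta^{\rm nor}|\le C\e^{-2}|\cL\zeta|+O^*(\e)|\zeta|.$$
The displacement $\zeta^{\rm tan}$ vanishes at the anchors. At all other points $D^2H\,\zeta^{\rm tan}=(\cL\zeta)^{\rm tan}+O^*(\e^3)|\zeta|$. Lemma \ref{lem:net}$(c)$ now gives the bound on $\cL^{-1}$.

By (\ref{eq:P}) and Lemmas \ref{lem:Phi}$(a)$ and \ref{lem:net}, we have $\pi\n\Phi(\xi^0)=O(\e^{2+\gamma})$ and, on $\mathcal Z$,
\begin{equation}\label{eq:hess}
\pi D^2\Phi(\xi^0+\zeta)=\cL+O(\e^{2+\gamma}+\e^2|\zeta|)\qquad(|\zeta|\le1/2).
\end{equation}
The contraction principle in a ball of radius $\e^{\gamma/2}$ and the implicit function theorem conclude the proof.
\end{pf}

Let $k$ be the number of points of $\xi^*$, which depends only on $\lambda$. Define
$$\cH(\lambda,X)=\frac{\Phi(\xi^*)-kc_0}{\e^2L}.$$
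Only the tangent components of $\n\Phi(\xi^*)$ at the anchors can be nonzero. Moving $X_v$ moves its own anchor tangentially by $L({\rm Id}+o(1))\dot X_v$, and the other anchors only normally. Therefore
\begin{equation}\label{eq:natural}
\n_X\cH(\lambda,X)=0\quad\Longrightarrow\quad u_{\xi^*}\text{ solves }(P_\e).
\end{equation}

\subsection{Local changes of a state}

\begin{Lemma}\label{lem:local}
If two states coincide outside a ball of $M'$ of bounded radius, then
$$\cH(\lambda',X')-\cH(\lambda,X)=-\frac1\ell\Big(\sum_eb_e'\theta_e'-\sum_eb_e\theta_e\Big)+O\Big(\frac{|k'-k|}L\Big)+o\Big(\frac1\ell\Big).$$
In particular this difference is $O(1/\ell)$.
\end{Lemma}
\begin{pf}
{\sl Step 1.} The two systems (\ref{eq:G}) differ at boundedly many vertices. By (\ref{eq:contr}), at $j$ edges from these vertices $|Y_v'-Y_v|\le C(C/\ell)^j$. These differences have bounded sum. The energy of a string has derivative $O(\e^2)$ with respect to its ends. So the strings common to both states contribute $O(\e^2\ell^2)$ to $H'-H$.

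Among the others, a short string has energy $O(\e^2\ell)$. Since $\Psi/t\to1$, the long strings along $e$ have total energy $-\e^2N_e\theta_e(1+o(1))$. Hence
\begin{equation}\label{eq:H}
\frac{H'(\xi'^0)-H(\xi^0)}{\e^2L}=-\frac1\ell\Big(\sum b_e'\theta_e'-\sum b_e\theta_e\Big)+o\Big(\frac1\ell\Big).
\end{equation}

\noindent{\sl Step 2.} Let $z_0\in M_\e$ correspond to the centre of the ball. At distance more than $\ell^6$ from $z_0$, corresponding points of $\xi^0$ and $\xi'^0$ differ by $O(e^{-c\ell^2})$, by Step 1. For $r\ge\ell^6$, let $\zeta_i=\xi_i'^*-\xi_i^*$ if $|\xi_i^0-z_0|\ge r$, and $\zeta_i=0$ otherwise. Then $\zeta\in\mathcal Z$, and $m(r):=|\zeta|=O(\e^\gamma)$.

At points beyond distance $r+2\ell^2$ we have $\pi\n\Phi(\xi^*+\zeta)=O(e^{-c\ell^2})$, by comparison with $\xi'^*$ and Lemma \ref{lem:Phi}$(c)$. By (\ref{eq:hess}), at these points
$$|(\cL\zeta)_i|\le C\e^{2+\gamma}m(r)+Ce^{-c\ell^2}.$$
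Let $D=\ell^{C_1+3}$. Take a cut-off $\chi$ with gradient $O(1/D)$, equal to $0$ up to distance $r+2\ell^2$ and to $1$ beyond $r+D$. Since $\cL$ couples only bonded points, $\cL(\chi\zeta)-\chi\cL\zeta=O(\e^2\ell\,m(r)/D)$. Lemma \ref{lem:corr} gives
$$m(r+D)\le\tfrac12m(r)+Ce^{-c\ell^2}.$$
After $\lceil\ell^2\rceil$ steps we find $m(\ell^C)=O(e^{-c\ell^2})$.

\medskip\noindent{\sl Step 3.} There are $O(\e^{-d})$ points in all. With a negligible change of $\Phi$, we may thus assume that $\xi^*$ and $\xi'^*$ coincide except for $O^*(1)$ points within $O^*(1)$ of $z_0$. We compare the terms of (\ref{eq:Phi}).

Removing the old points and adding the new ones changes $\rho$ by $O(\e^{2+\gamma})$, by Lemma \ref{lem:Phi}$(b)$. By (\ref{eq:P}), at all these points $P$ takes the same value $O(\e^2)$, up to $O(\e^{2+\gamma})$. So $\sum P$ changes by $O(\e^2|k'-k|+\e^{2+\gamma})$. By Lemmas \ref{lem:net}$(a)$ and \ref{lem:corr}, the interaction term changes by $H'(\xi'^0)-H(\xi^0)+O(\e^{2+\gamma})$. Together with (\ref{eq:H}) this proves the formula. The last assertion follows from $|k'-k|=O(\ell^3)$.
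\end{pf}

\section{Main results}\label{sec:main}

We first explain how a message is stored in a label. Let
$$K=\lceil d\ell\rceil,\qquad J=\lfloor c_3(\e\ell^5)^{-d}\rfloor.$$
The volume of $M'$ is of order $(\e\ell^4)^{-d}$. For small $c_3>0$ we can therefore fix $2J$ balls in $M'$, of radius $30K$, at mutual distance at least $30K$.

The {\sl letter} of an edge is the residue of $N_e$ modulo $2K+1$. An edge is {\sl marked} if its letter is not zero. A {\sl word} is a subset of $\{1,\dots,2K\}$ with $K$ elements, and a {\sl text} is a set of $J$ words. There are at least $2^K\ge2J$ words, and hence at least $2^J$ texts.

A label {\sl carries} a text if the graph of its marked edges has exactly $J$ connected components, each with $K$ edges, and their sets of letters are the words of the text. Each component has diameter at most $22K$, so it meets at most one of the fixed balls. Each of these balls contains a simple path of $K$ edges.

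\begin{Theorem}\label{th:main}
Assume $(V1)$--$(V3)$. There are $\e_0,c,C,\nu>0$ such that, for every $\e\in(0,\e_0)$, (NLS) has a family of at least
$$\exp\left(c\,\e^{-d}|\log\e|^{-5d}\right)$$
solutions, whose members $u\ne u'$ satisfy
\begin{equation}\label{eq:class}
u(x)\le Ce^{-\nu\dist(x,M)/\e},\qquad\|u-u'\|_{L^\infty}\ge c.
\end{equation}
\end{Theorem}
\begin{pf}
Fix a text. There are states which carry it. Indeed, take a mesh and a table with zero table penalties, and assign the letters along paths in $J$ of the fixed balls. Then choose each $N_e$ in its residue class so that $\theta_e=A_e(X)+O(1/\ell)$.

Let $\Pi(\lambda)$ be the sum of all the penalties $\beta(S)$ and $\bar\beta_{vw}$, computed with $d_{vw}(b)$ in place of $|X_v-X_w|$. A set $S$ with an infinite distance contributes zero. Thus $\Pi$ depends only on the label, and it is Lipschitz in each $b_e$, uniformly in $\e$. For a small constant $\kappa>0$ put
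$$\cE(\lambda,X)=\cH(\lambda,X)+R(b)+\kappa\big(\#X-\Pi(\lambda)\big).$$
For a fixed label, $\cE-\cH$ does not depend on $X$. Let $(\lambda,X)$ maximize $\cE$ among the states which carry the text. We show that none of the constraints on $X$ is active.

\medskip\noindent{\sl Step 1. We have $|\theta_e-A_e(X)|\le\delta/2$ for all $e$.}
Suppose this fails for $e$, and let $\pm$ be the sign of $A_e-\theta_e$. Let $s>0$ be a small constant. Change $N_e$ by a multiple of $2K+1$ equal to $\pm s\ell^2+O(\ell)$. The letter is unchanged, $b_e$ changes by $\pm(s+o(1))/\ell$, and $k$ changes by $O(\ell^2)$. By (\ref{eq:ell}) and (\ref{eq:b}), $\theta_e$ is multiplied by $\exp(\pm s/b_e)+o(1)$. If $s$ is small compared with $\delta$, we obtain a state. By Lemma \ref{lem:local} and the definition of $A_e(X)$, the change of $\cE$ is
$$\frac s\ell\Big(|A_e-\theta_e|+O(s)+O(\kappa)+o(1)\Big).$$
We fix $s$ and $\kappa$ so small that this is positive, a contradiction.

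\medskip\noindent{\sl Step 2. Adding or removing a vertex.}
Let $X'$ be a mesh obtained from $X$ by adding or removing a point $z$. We complete it to a state which carries the text. Keep the table entries of the pairs which remain in the table, and give the new pairs entries with zero penalty. The complex, the $q_e$ and the $A_e$ change only in a ball $B$ of bounded radius around $z$.

Before making this change, erase the boundedly many marked components which meet $B$. Write their words along paths in unoccupied fixed balls away from $B$. This alters $O(\ell)$ of the numbers $N_e$, each by at most $2K$. One such alteration changes $\theta_e$ by $O(1/\ell)$ and $b_e$ by $O(\ell^{-2})$. By Step 1 it preserves (\ref{eq:state}), and by Lemma \ref{lem:local} it changes $\cE$ by $o(1/\ell)$. The total cost is $o(1)$.

Now pass to $X'$. For the edges in $B$ choose $N_e\equiv0$ modulo $2K+1$, with $\theta_e=A_e(X')+O(1/\ell)$. By Lemma \ref{lem:local} and (\ref{eq:flat}), $\cH+R$ changes by $o(1)$. Only boundedly many terms of $\Pi$ are affected. By (\ref{eq:unfold}), each is within $o(1)$ of the penalty computed with the true distances. Let $\Pi_z$ be the sum of the true penalties which involve $z$, in the mesh containing $z$. We conclude that the change of $\cE$ is at least
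$$\kappa(1-\Pi_z)+o(1)\ \text{ if $z$ is added},\qquad
\kappa(\Pi_z-1)+o(1)\ \text{ if $z$ is removed}.$$

\noindent{\sl Step 3. The maximum is interior.}
If some point of $M'$ were at distance at least $4$ from $X$, Lemma \ref{lem:insert} would let us add a point with $\Pi_z=0$. By Step 2 this increases $\cE$. So every ball of radius $4$ centred on $M'$ meets $X$.

A ball of radius $10$ contains two disjoint such balls. Hence $X\setminus\{z\}$ is a mesh for every $z\in X$, and Step 2 gives $\Pi_z\le1+o(1)$. All the penalties are therefore strictly less than $2$.

Thus all the inequalities imposed on $X$ in the definition of a state are strict. Every small displacement of $X$ gives a state with the same label, and so $\n_X\cH(\lambda,X)=0$. By (\ref{eq:natural}), $u_{\xi^*}(x/\e)$ solves (NLS). The first bound in (\ref{eq:class}) is (\ref{eq:decay}) with $\xi'=\emptyset$.

\medskip\noindent{\sl Step 4. The solution determines the text.}
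Suppose that two solutions obtained in this way satisfy $\|u_{\xi^*}-u_{\xi'^*}\|_\infty<\frac12(U(0)-U(1))$. We have $u_\xi=U(\dist(\cdot,\xi))+o(1)$ uniformly. So there is a bijection from $\xi^*$ to $\xi'^*$ which moves each point by at most $1$. By Lemma \ref{lem:net}$(a)$, it is an isomorphism of the graphs of bonds.

In such a graph the strings are the paths joining vertices of degree three through vertices of degree two. The long strings are those with more than $\ell^2$ bonds, and removing them leaves the junctions as connected components. The graph therefore determines the edges of $\T$, their incidences and the numbers $N_e$. Hence the two texts are equal.

The $2^J$ texts thus give solutions which satisfy (\ref{eq:class}). Since $\ell\sim2|\log\e|$, the theorem follows.
\end{pf}

The matching upper bound is the usual entropy estimate for Lipschitz functions.

\begin{Theorem}\label{th:upper}
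Assume $(V1)$--$(V3)$, and let $c,C,\nu>0$ be arbitrary. There is $C'$ such that, for small $\e$, any family of solutions of (NLS) satisfying (\ref{eq:class}) has at most $\exp(C'\e^{-d})$ elements.
\end{Theorem}
\begin{pf}
In the variable $z=x/\e$ the solutions are uniformly bounded, hence uniformly Lipschitz by elliptic estimates. They are smaller than $c/2$ outside a neighbourhood of $M_\e$ of fixed width. Cover this neighbourhood by $O(\e^{-d})$ balls on which each solution oscillates by less than $c/4$. Record the integer part of $4u/c$ at the centre of each ball. There are at most $\exp(C'\e^{-d})$ possible records, and two solutions with the same record satisfy $\|u-u'\|_\infty<c$.
\end{pf}

\begin{Remark}
Let $\mathcal N(\e)$ be the largest cardinality of a family of solutions satisfying (\ref{eq:class}), with the constants of Theorem \ref{th:main}. The two theorems give
$$\lim_{\e\to0}\frac{\log\log\mathcal N(\e)}{|\log\e|}=\dim M.$$
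Some separation condition is necessary for an upper bound, since rotational symmetries of $V$ can produce continua of solutions.
\end{Remark}

\begin{Remark}
We have not determined the correct power of $|\log\e|$, and Theorem \ref{th:upper} does not apply to solutions which occupy a thicker neighbourhood of $M$. The construction needs branching strings, so it gives nothing when $M$ is a curve. The H\"older continuity of $D^2V$ is used only in (\ref{eq:P}).
\end{Remark}

\end{document}
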